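\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qn}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rems*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ov}{\overline}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{An attracting basin of an entire function\\ whose boundary has dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

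\begin{document}
\maketitle

\begin{abstract}
The boundary of a simply connected immediate attracting basin of a rational map is either analytic or has Hausdorff dimension greater than one. For a transcendental entire function such a boundary is never an analytic curve, and its dimension is known to exceed one under various extra hypotheses. We show that the dichotomy nevertheless fails: there is a transcendental entire function with an attracting basin whose boundary has Hausdorff dimension one. This answers a question in Hayman's list in the negative for attracting basins. The boundary can be made a null set for any given gauge function that is $o(t)$, which is best possible, and all its compact invariant subsets have dimension less than one.

The proof uses conformal mapping, harmonic measure and approximation theory to build a function whose distant inverse branches straighten the boundary created by the nearer ones.
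\end{abstract}

\section{Introduction}

Let $f$ be an entire function and let $U$ be the immediate basin of an attracting fixed point of $f$. Then $U$ is simply connected and $f$ maps $\partial U$ into itself. We ask how much roughness this dynamics forces on $\partial U$.

Benini, Evdoridou, Fagella, Rippon and Stallard \cite{BEFRS} studied boundary orbits by means of harmonic measure and L\"owner's lemma, and found that the results depend on the regularity of the boundaries. For wandering domains, which motivated their work, the dynamics forces no roughness. A wandering domain can be a disc \cite{BT}, and non-autonomous examples from \cite{BEFRS} have since been realised by wandering domains \cite{EMR}. For an attracting basin one expects the opposite. Harmonic measure at the fixed point is invariant and almost every boundary orbit is dense, so a bend in $\partial U$ should be copied everywhere and at arbitrarily small scales. For rational maps this is a theorem of Zdunik \cite{Zdunik}, strengthened by Przytycki \cite{Prz}. Its prototype is Bowen's theorem on quasicircles \cite{Bowen}.

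\begin{thm}[Zdunik's dichotomy]\label{thm:Z}
Let $U$ be a simply connected immediate basin of an attracting fixed point of a rational map of degree at least two. Then either $\partial U$ is an analytic curve or arc, or $\dim_H\partial U>1$.
\end{thm}

A question in Hayman's list \cite[Problem 2.76]{HL} asks whether the boundary of a Fatou component must have dimension greater than one unless it is a circle or a line. Wandering domains with smooth boundaries, such as those in Bishop's example of a Julia set of dimension one \cite{Bishop}, give counterexamples. For attracting basins of transcendental entire functions, however, the known results all point to a positive answer. The dimension can be close to one \cite{Stallard}, but it was shown to exceed one for exponential maps \cite{BKZ}; see \cite{BD} for related results on hyperbolic functions. The most general theorem of this kind is due to Bara\'nski, Karpi\'nska, Mart\'i-Pete, Pardo-Sim\'on and Zdunik \cite{BKMPZ}.

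\begin{thm}\label{thm:BKMPZ}
Let $U$ be the immediate basin of an attracting fixed point of a transcendental entire function $f$. Suppose that either
\begin{itemize}
\item[(a)] $U$ is bounded, or
\item[(b)] the singular set of $f$ is bounded, $f|_U$ has infinite degree, and the singular set of $f|_U$ is compactly contained in $U$.
\end{itemize}
Then $\partial U$ contains a hyperbolic set of Hausdorff dimension greater than one.
\end{thm}

Here a \emph{hyperbolic set} is a compact forward invariant set on which $|(f^n)'|>1$ for some $n$. It is also shown in \cite{BKMPZ} that, with no extra hypotheses, $\partial U$ is never a smooth or rectifiable curve. So the analogue of Theorem~\ref{thm:Z} would say that $\dim_H\partial U>1$ always.

Our main result shows that this is false. A \emph{gauge function} is a continuous increasing function $\Phi$ on $[0,\infty)$ with $\Phi(0)=0$, and $\HH^\Phi$ is the corresponding Hausdorff measure.

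\begin{thmA}
Let $\Phi$ be a gauge function with $\Phi(t)/t\to0$ as $t\to0$. There is a transcendental entire function $f$ with an attracting fixed point whose immediate basin $U$ satisfies
\[
\HH^\Phi(\partial U)=0 .
\]
In particular, there is such a function with $\dim_H\partial U=1$.
\end{thmA}

\begin{rems*}
1.\; For the last statement take $\Phi(t)=t/\log(1/t)$ for small $t$. The boundary of every iterated preimage component of $U$ then has dimension one too.

2.\; The condition on $\Phi$ cannot be relaxed to allow $\Phi(t)=t$, since $\partial U$ contains a non-degenerate continuum.

3.\; In our example $\{|\im z|<1-h\}\subset U\subset\{|\im z|<1+h\}$, where $h>0$ is as small as we please.
\end{rems*}

The boundary dynamics of the example contrasts with Theorem~\ref{thm:BKMPZ} in a further way.

\begin{thmB}
The function in Theorem~A can be chosen so that every compact forward invariant subset of $\partial U$ is a hyperbolic set of Hausdorff dimension less than one. In particular, the points of $\partial U$ with bounded orbits form a set of zero length.
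\end{thmB}

The idea of the proof is as follows. We build $U$ along a horizontal strip, in stages. At each stage the boundary has been decided only in part, and the far portions of the sides of the strip are left as `gates'. Boundary orbits leak out through the gates, and we keep the dimension of the set of those that stay behind below one. To pass to the next stage we must replace a part $A$ of the gates by genuine boundary. This creates new inverse branches and reduces the leak, and for a careless choice the dimension would pass one.

We choose each new branch to be the Riemann map of the domain built so far, followed by a map of its boundary onto a tiny straight segment of $A$. Such a branch flattens all the bends created earlier, because it converts harmonic measure into length. Since the remaining gates carry some harmonic measure, the new branches lose length, however small the new leak is.

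Section~\ref{sec:prelim} contains preliminary results. In Section~\ref{sec:stages} we define the stages, state the inductive step and deduce Theorems~A and~B. The inductive step is proved in Sections~\ref{sec:straight} and~\ref{sec:close}; its central estimate is Lemma~\ref{lem:straight}. Section~\ref{sec:questions} lists some questions.

The use of repeated approximation to construct entire functions with prescribed dynamics goes back to Eremenko and Lyubich \cite{EL}. Our way of closing the gates is a variant of Carath\'eodory's approximation of bounded functions by Blaschke products. The other tools are Koebe's distortion theorem, the kernel theorem, the reflection principle, and theorems of Makarov and Arakelian.

\section{Preliminary results}\label{sec:prelim}

We write $z=x+iy$, denote length by $\ell$, and write $E\ll D$ if $\dist(E,\C\setminus D)>0$. Throughout, we fix
\[
\kappa=10^{-4},\qquad 0<h\le10^{-6},\qquad S=\{|y|<1\},\qquad S_0=\{|y|\le1-h\}.
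\]
The content $\HH^\Phi_\infty(E)$ is the infimum of $\sum\Phi(\diam D_i)$ over countable covers of $E$ by open discs. If it is zero, then $\HH^\Phi(E)=0$. Since $\Phi(t)=o(t)$, it is zero for every set of $\sigma$-finite length. The standard facts on conformal maps that we use are in \cite{Pom}.

\subsection{Channel domains}

\begin{defn}
A \emph{channel domain} is a domain $D$ with $S_0\subset D\subset\{|y|<1+h\}$ whose boundary consists of finitely many disjoint, piecewise $C^1$, simple curves. We require each curve to have two tails that are analytic graphs $y=y(x)$ over half-lines, along which $y(x)$ converges and $y'(x)\to0$. Different tails in the same direction must have different limits. We call $D$ \emph{polygonal} if $\partial D$ is a finite union of segments and horizontal half-lines.
\end{defn}

A channel domain is simply connected and has finitely many ends, each asymptotic to a half-strip. The two ends that contain the tails of $\R$ are the \emph{main ends}, and the others are \emph{side ends}.

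Let $R:D\to S$ be the conformal map that takes the left and right main ends to those of $S$ and has $\re R(0)=0$. By the maximum principle,
\begin{equation}\label{eq:R}
|\im R(t)-\im t|\le h,\quad\text{for }t\in D.
\end{equation}
If a conformal map takes a far part of one end onto a far part of another, then its derivative tends to plus or minus the ratio of the widths, uniformly at any positive distance from the boundary. This follows by applying the kernel theorem to horizontal translates.

\subsection{Harmonic measure and approximation}

We use the following two theorems; see \cite{Makarov} and \cite[Chapter IV]{Gaier}.

\begin{thm}[Makarov]\label{thm:Mak}
If $D\ne\C$ is simply connected, then every Borel subset of $\partial D$ of Hausdorff dimension less than one has zero harmonic measure.
\end{thm}

\begin{thm}[Arakelian]\label{thm:Ara}
Let $Q$ be a relatively closed subset of a domain $D$, and let $\widehat D$ be the one-point compactification of $D$. Suppose that $\widehat D\setminus Q$ is connected and locally connected. Then every function that is continuous on $Q$ and holomorphic in its interior is a uniform limit on $Q$ of functions holomorphic in $D$.
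\end{thm}

The next lemma will keep critical values away from the boundary of the basin.

\begin{lem}\label{lem:Poisson}
Let $u$ be the Poisson integral in $\D$ of a bounded function $k\ge0$ that is not zero almost everywhere. Let $0<s\le1/10$, and suppose that
\[
\int_{a-s}^{a+s}k(e^{i\alpha})\,d\alpha\ge s/72\quad\text{whenever $e^{ia}$ is in the support of }k.
\]
If $\zeta=(1-s)e^{i\theta}$ and $u(\zeta)\le\kappa$, then $k=0$ almost everywhere on the arc $|\alpha-\theta|<3s$, and $\nabla u(\zeta)\ne0$.
\end{lem}

\begin{proof}
The Poisson kernel at $\zeta$ is at least $1/(17s)$ for $|\alpha-\theta|\le4s$. If the support of $k$ met the stated arc, then we would have $u(\zeta)\ge(2\pi\cdot17\cdot72)^{-1}>\kappa$.

The derivative of the kernel with respect to $r=|\zeta|$ is negative wherever $1-\cos(\alpha-\theta)>s^2/(1+r^2)$. This holds for $3s\le|\alpha-\theta|\le\pi$, so $\partial u/\partial r<0$ at $\zeta$.
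\end{proof}

\section{Stages and the proofs of Theorems A and B}\label{sec:stages}

\subsection{Stages}

For $c>0$ put $\Gamma=\{|y|=1,\ |x|\ge c\}$. The four half-lines of $\Gamma$ are the \emph{gates}, and their endpoints are the \emph{corners}.

\begin{defn}\label{def:stage}
A \emph{stage} $(f,W,N,b,c)$ consists of $c>0$, a function $f$ holomorphic in $\C\setminus\Gamma$, channel domains $W\ll N$ with $N$ polygonal, and $b\in(2h,3h)$, subject to the conditions below. We write $M^\pm=N\cap\{\pm y>1-b\}$ and $M=M^+\cup M^-$.
\begin{itemize}
\item[(S1)] We have $\Gamma\subset\partial W$, and the gates bound the main ends of $W$. The main ends of $N$ contain no side ends of $W$.
\item[(S2)] We have $f(W)\subset N$ and $f(\partial W\setminus\Gamma)\subset\partial N$. The map $f:W\cap f^{-1}(M)\to M$ is an unbranched covering with finitely many sheets.
\item[(S3)] We have $\sup_{S_0}|\im f|<1/2$. The upper limit of $|\im f(z)|$ is at most $1/2$ as $z\in W$ tends to a point of $\Gamma$ other than a corner, and is less than $1/4$ as $z\to\infty$ in $S$.
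\item[(S4)] In each side end of $W$, the derivative $f'$ tends to a non-zero real limit.
\item[(S5)] At each corner $a$ the interior angle of $W$ lies in $(0,\pi)$. For some real $\alpha\ne0$, the function $f(z)-\alpha\log(z-a)$ has a finite limit as $z\to a$ in $S$.
\end{itemize}
The domains $M^\pm$ are simply connected, so the covering in (S2) has finitely many univalent inverse \emph{branches} $\psi_j$. Each maps one of $M^\pm$ into $W\setminus S_0\subset M$. For a word $w=j_1\dots j_n$ let $|w|=n$ and $\psi_w=\psi_{j_1}\circ\dots\circ\psi_{j_n}$, with $\psi_\emptyset$ the identity on $M$. Images, sums, suprema and integrals involving such compositions are always taken where the compositions are defined. The last condition is:
\begin{itemize}
\item[(S6)] $\sum_w\sup_L|\psi_w'|<\infty$ for every compact set $L\subset M$.
\end{itemize}
We also allow the \emph{trivial stage}, in which $c=0$, $\Gamma=\partial S$, $f=0$, $W=S$ and $N=\{|y|<1+h\}$. It has no corners, side ends or branches.
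\end{defn}

We record the geometry that these conditions describe. By (S3), the set $W\cap f^{-1}(M)$ comes arbitrarily close to $\Gamma$ only at the corners. By (S5), near a corner this set is a curvilinear sector. The sector is the image under one branch of a far part of one of the four half-strips in which $M$ meets the main ends of $N$. By (S5) and Cauchy's estimate, the images of the horizontal lines in this half-strip are uniformly $C^1$-asymptotic to rays from the corner into $S$, whose directions are bounded away from the horizontal.

Apart from these four cases, each branch maps each end of its domain into a side end of $W$, where it is asymptotically affine by (S4). Finally, (S3) and (S4) show that
\begin{equation}\label{eq:fprime}
f'\text{ is bounded on }\{z\in W:\dist(z,\Gamma)\ge s\},\quad\text{for each }s>0.
\end{equation}

The part of the boundary that a stage has decided is represented by the set
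\[
X=\bigcup_w\psi_w(\Gamma)\ \cup\ \bigcap_{n\ge0}\bigcup_{|w|=n}\psi_w(M),
\]
which satisfies $X=\Gamma\cup\bigcup_j\psi_j(X)$. If $\Gamma^\rho$ is the closed $\rho$-neighbourhood of $\Gamma$, then $X$ is contained in
\[
X(m,\rho)=\bigcup_{|w|<m}\psi_w(\Gamma^\rho)\cup\bigcup_{|w|=m}\psi_w(M).
\]

\begin{lem}\label{lem:basic}
For any stage, the following hold.
\begin{itemize}
\item[(a)] The branches contract the hyperbolic metric of $M$ uniformly. Every compact subset of $M$ lies in the interior of a union $L$ of two closed hyperbolic discs such that $\psi_j(L)\subset\operatorname{int}L$ for all $j$.
\item[(b)] The limit set $\Lambda=\bigcap_n\bigcup_{|w|=n}\psi_w(L)$ has Hausdorff dimension less than one.
\item[(c)] The set $X$ is closed. If $O$ is an open set containing $X\cap\ov D(0,r)$, then $X(m,\rho)\cap\ov D(0,r)\subset O$ for all large $m$ and small $\rho$.
\end{itemize}
\end{lem}

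\begin{proof}
(a) We have $W\setminus S_0\ll M$. From any point of $W\setminus S_0$ we can reach $\partial W$ along a vertical segment in $W\setminus S_0$ of length at most $2h$. So $W\setminus S_0$ contains no large hyperbolic discs of $M$, and this implies uniform contraction \cite{BCMN}. Large discs of equal radius about fixed points of $M^+$ and $M^-$ then have the required property.

(b) By (S6), $\sum_{|w|=n}\sup_L|\psi_w'|<1$ for some $n$. Hence $\sum_{|w|=n}\sup_L|\psi_w'|^d<1$ for some $d<1$, and $\dim_H\Lambda\le d$.

(c) Let $X'$ be the set of limits of sequences $z_k\in X(m_k,\rho_k)$ with $m_k\to\infty$ and $\rho_k\to0$. It suffices to show that $X'\subset X$. Clearly $X'\subset\ov W\setminus\operatorname{int}S_0\subset M$. If $z=\lim z_k\notin\Gamma$, then $f(z_k)\in X(m_k-1,\rho_k)$ for large $k$, so $f(z)\in X'$. By (S2), $z\in W$ and $z=\psi_j(f(z))$ for some $j$. Repeating this argument gives $z\in X$.
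\end{proof}

\subsection{The inductive step and its consequences}

Objects belonging to the new stage are marked by a star.

\begin{prop}\label{prop:step}
Let $(f,W,N,b,c)$ be a stage, let $r\ge0$, and let $O$ be an open set containing $X\cap\ov D(0,r)$. For all small $\rho>0$ and all large $c^*$ there is a polygonal channel domain $N^*\subset N$ with the following properties.
\begin{itemize}
\item[(a)] For every $z\in(\ov{N^*}\cap\ov D(0,r))\setminus O$ there is $n\ge0$ such that $f^n(z)\in\operatorname{int}S_0$ and $\dist(f^j(z),\Gamma)>\rho$ for $0\le j<n$.
\item[(b)] For every compact set $K$ with $\dist(K,\Gamma)\ge\rho$ and every $\epsilon>0$, there is a stage $(f^*,W^*,N^*,b^*,c^*)$ such that
\[
|f^*-f|<\epsilon\ \text{ on }K\qquad\text{and}\qquad\HH^\Phi_\infty\big(X^*\cap\ov D(0,r+1)\big)<\epsilon.
\]
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorems A and B]
We construct stages $(f_k,W_k,N_k,b_k,c_k)$, starting with the trivial stage. To obtain stage~1, apply the proposition with $r=0$, $O=\C$, $K=K_0=\ov D(0,1/2)$ and $\epsilon=\epsilon_0/2$, where $\epsilon_0=1/4$.

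Suppose that $k\ge1$, that $c_k>k+1$ and that $\HH^\Phi_\infty(X_k\cap\ov D(0,k))<1/k$. Let $\psi_j$ be the branches of stage $k$. The compact set $X_k\cap\ov D(0,k)$ misses the gates, so it has an open neighbourhood $O_k$ that is compactly contained in $\bigcup_j\psi_j(M_k)$ and satisfies $\HH^\Phi_\infty(O_k)<1/k$. Take $L_k$ as in Lemma~\ref{lem:basic}(a), with $\ov{O_k}\cup f_k(\ov{O_k})$ in its interior.

Apply the proposition with $r=k$, $O=O_k$, a small $\rho$ and a large $c_{k+1}$, to obtain $N_{k+1}$. There are a compact set $K_k\supset K_{k-1}\cup\ov D(0,k)$, at distance at least $\rho$ from $\Gamma_k$, and a number $0<\epsilon_k\le\epsilon_{k-1}/2$ such that every entire function $g$ with $|g-f_k|\le\epsilon_k$ on $K_k$ has these two properties.
\begin{itemize}
\item[(i)] Every point of $(\ov{N_{k+1}}\cap\ov D(0,k))\setminus O_k$ has a $g$-iterate in $\operatorname{int}S_0$.
\item[(ii)] There are inverse branches $\hat\psi_j:L_k\to L_k$ of $g$, close to the $\psi_j$, with $\sum_{|w|=n}\sup_{L_k}|\hat\psi_w'|<1$ for some $n$. Each $z\in O_k$ equals $\hat\psi_j(g(z))$ for some $j$.
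\end{itemize}
Here (i) follows from part (a) of the proposition and compactness, and (ii) follows from Rouch\'e's theorem and (S6). Now use part (b) to choose stage $k+1$ so that $|f_{k+1}-f_k|<\epsilon_k/2$ on $K_k$ and $\HH^\Phi_\infty(X_{k+1}\cap\ov D(0,k+1))<1/(k+1)$.

The functions $f_k$ converge locally uniformly to an entire function $f$, and $|f-f_k|\le\epsilon_k$ on $K_k$. All these functions have modulus at most $1/4$ on $K_0$, so $f$ has an attracting fixed point that attracts $K_0$. Let $U$ be its immediate basin. Since $|\im f|\le1/2$ on $S_0$, Montel's theorem gives $\operatorname{int}S_0\subset U$.

We claim that $U\subset N_k$ for every $k$. Let $\gamma$ be a compact path in $U$ starting at $0$, and choose $n$ with $f^n(\gamma)\subset D(0,1/2)$. For large $j$, the paths $f_j^i(\gamma)$, $0\le i\le n$, are defined, start in $K_0\subset W_j$ and avoid $\Gamma_j$, and the last of them lies in $N_j$. If $f_j^{i+1}(\gamma)\subset N_j$, then $f_j^i(\gamma)$ cannot meet $\partial W_j$, by (S2), so it lies in $W_j\subset N_j$. Hence $\gamma\subset N_j\subset N_k$, as claimed.

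In particular $U\ne\C$, so $f$ is not a polynomial of degree at most one. It is not a polynomial of higher degree, because $\im f$ is bounded on $S_0$. So $f$ is transcendental.

By the claim and (i), we have $\partial U\cap\ov D(0,k)\subset O_k$ for all $k\ge1$. Thus $\HH^\Phi(\partial U)=0$, which proves Theorem~A. A compact forward invariant subset of $\partial U$ lies in some $O_k$. By (ii), it lies in the limit set of the maps $\hat\psi_j$ and is hyperbolic. Its dimension is less than one by the proof of Lemma~\ref{lem:basic}(b). This proves Theorem~B.
\end{proof}

\section{Straightening the boundary}\label{sec:straight}

We now fix the data of Proposition~\ref{prop:step}. In this section we construct a domain $\Omega$ whose conformal map onto $S$ straightens the part of the boundary that is about to be decided. We then choose $N^*$ and prove part (a) of the proposition.

Let $c^*>c+2$ be so large that $S\cap\{|x|>c^*-1\}$ lies in $W$ and $|\im f|<1/4$ there. Put
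\[
A=\Gamma\cap\{|x|\le c^*\},\qquad B=\ov{\textstyle\bigcup_w\psi_w(A)}.
\]
Take $L$ as in Lemma~\ref{lem:basic}(a), with $\Gamma\cap\{|x|\le c^*+2\}$ in its interior. Then $B\subset L$ is compact, $B=A\cup\bigcup_j\psi_j(B)$, and $\sum_w\ell(\psi_w(A))<\infty$ by (S6).

\subsection{A nest of domains}

For $\eta>0$ and $s>0$, consider the following neighbourhood of the gates:
\[
Y(s)=\{|x|>c-\eta-s,\ \ 1-\eta-s<|y|<1+s\}.
\]
Fix $\eta$ so small that
\begin{itemize}
\item $Y(\eta)\ll M$, $\ Y(\eta)\subset\Gamma^{\rho/2}$ and $Y(\eta)\cap\{|x|\le c^*+2\}\subset L$;
\item $Y(\eta)$ misses every $\psi_j(L)$;
\item $Y(\eta)$ meets $W\cap f^{-1}(M)$ only in the sectors at the corners described after Definition~\ref{def:stage}.
\end{itemize}
Then $W\cap Y(\eta)\subset S$. By decreasing $\eta$ we can also ensure that each of the nearly radial curves in these sectors crosses $\partial Y(s)$ exactly once, for $0<s\le\eta$.

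Let $0<\delta<\eta/100$; its value is fixed in Lemma~\ref{lem:straight}. Put $\delta_n=(1+2^{-n})\delta$ and $Y_n=Y(\delta_n)$.

For a channel domain $Z\subset N$ write $W[Z]=W\cap f^{-1}(Z)$. This set contains $S_0$. It is connected, because a path in $W$ can leave it only within the sets $\psi_j(M^\pm)$, and can be rerouted through the connected sets $\psi_j(Z\cap M^\pm)$. It is simply connected by the argument principle. Define
\[
Z_0=N,\qquad Z_{n+1}=W[Z_n]\cup Y_{n+1}.
\]

\begin{lem}\label{lem:nest}
Each $Z_n$ is a channel domain, $Z_{n+1}\ll Z_n$, and $B\subset Z_n$. For $n\ge1$, the map $\psi_w$ takes $Z_n\cap M$ into $Z_{n+|w|}$ and takes $\partial Z_n\cap L$ into $\partial Z_{n+|w|}$.
\end{lem}

\begin{proof}
For $n\ge1$, conditions (S1) and (S3) show that, in a far part of the main ends of $N$ that does not depend on $n$, the set $Z_n$ is given by $|y|<1+\delta_n$. Suppose that $Z_n$ is a channel domain. The boundary of $W[Z_n]$ consists of $\Gamma$ and the lifts of the boundary curves of $Z_n$. Exactly one lifted tail ends at each corner. The other lifted tails lie in side ends of $W$, and they have distinct asymptotes by (S4). So $W[Z_n]$ is a channel domain. Adding $Y_{n+1}$ replaces each gate, together with the adjacent arc up to its crossing with $\partial Y_{n+1}$, by a part of $\partial Y_{n+1}$ that includes the outer side. So $Z_{n+1}$ is a channel domain.

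We have $Z_1\ll Z_0$. Suppose that $Z_n\ll Z_{n-1}$. A point of $W[Z_n]\setminus Y_{n+1}$ is at distance at least $\delta$ from $\Gamma$. Also, $f$ maps $\partial W[Z_{n-1}]\setminus\Gamma$ into $\partial Z_{n-1}$. So \eqref{eq:fprime} gives $W[Z_n]\setminus Y_{n+1}\ll W[Z_{n-1}]$. Since $Y_{n+1}\ll Y_n$, it follows that $Z_{n+1}\ll Z_n$.

The statements about $\psi_w$ follow from the definition, since $\psi_j(L)\subset L\setminus Y(\eta)$. As $A\subset Z_n$ for all $n$, they imply that $B\subset\ov{Z_{n+1}}\subset Z_n$.
\end{proof}

We shall need extra side ends far from the origin. To make them, we remove the four \emph{slits} that form the set
\[
\Delta=\{|x|\ge x_1,\ \ 1+\delta/4\le|y|\le1+\delta/3\}.
\]
Here $x_1>c^*+3$ is so large that $\Delta$ misses $L$, and that the four lifts of slits that end at corners lie in $Y(\delta/2)$. Note that $\Delta$ is at positive distance from $W$. For $m\ge2$ we obtain a channel domain
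\[
\Omega=Z_m\setminus\Delta .
\]
Let $R:\Omega\to S$ be as in \eqref{eq:R}, and let $\phi=R^{-1}$. Since $b+h<\kappa/2$, the map $R$ takes $\Omega\cap M^\pm$ into the strip $|\im u\mp1|<\kappa/2$.

\subsection{The main estimate}

\begin{lem}[Loss of length]\label{lem:straight}
There are choices of $\delta$, of an arbitrarily large $m$, and of $\theta<1$ such that, for either sign and every univalent function $\Psi$ in the strip $|\im u\mp1|<\kappa$,
\begin{equation}\label{eq:straight}
\sum_w\int_A|(\Psi\circ R\circ\psi_w)'(t)|\,|dt|\le\theta\,\ell\big(\Psi(\R\pm i)\big).
\end{equation}
\end{lem}

\begin{proof}
We treat the upper sign. Let $\beta_n$ be the part of the outer sides $|y|=1+\delta_n$ of $Y_n$ on which $c\le|x|\le c^*$. Put
\[
\beta'=\{c^*\le|x|\le c^*+1,\ y=1+\delta_m\},\qquad J=[-2c^*-6,\,2c^*+6]+i .
\]

\emph{Step 1: the remaining gates take a definite share.} The domain $\Omega$ contains the two rectangles $c^*-1<|x|<c^*+2$, $|y|<1+\delta_m$, and $R$ extends by reflection across their horizontal sides. The extension satisfies $|\im R(t)-\im t|\le3h$. Hence $|R'-1|\le1/2$ on $\R$ and on the rectangles $c^*\le|x|\le c^*+1$, $|y|\le1+\delta_m$. It follows that $R(\beta')\subset J$ and $\ell(R(\beta'))\ge1$.

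By Koebe's theorem, $|\Psi'|$ varies on $J$ by a factor bounded in terms of $c^*$. So there are $q>0$ and $C_1>0$, depending only on $c^*$, such that
\begin{equation}\label{eq:share}
\ell(\Psi R(\beta'))\ge3q\,\ell(\Psi(J))\qquad\text{and}\qquad
\ell(\Psi R(E))\le C_1\,\omega(0,E,\Omega)\,\ell(\Psi(J)),
\end{equation}
for every Borel set $E\subset\partial\Omega$ with $R(E)\subset J$.

\emph{Step 2: words with $|w|<m$.} Put $n=m-|w|$. By Lemma~\ref{lem:nest}, $\psi_w$ maps each rectangle of $Y_n\cap\{|x|<c^*+2\}$ into $\Omega$, and maps its outer side into $\partial\Omega$. So $\Psi R\psi_w$ extends by reflection to a univalent function in the disc of radius $\eta$ about each point of the relevant segments of $\beta_n$. By Koebe's theorem,
\begin{equation}\label{eq:reflect}
\int_A|(\Psi R\psi_w)'|\le(1+C_0\delta/\eta)\,\ell\big(\Psi R\psi_w(\beta_{m-|w|})\big),
\end{equation}
where $C_0$ is an absolute constant.

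The sets $\psi_w(\beta_{m-|w|})$ are pairwise disjoint. For words of equal length this holds because distinct inverse branches have disjoint images. For words of unequal length, apply the iterate of $f$ that belongs to the shorter word. One set then lies in $Y(\eta)$ and the other in some $\psi_j(L)$.

Beyond the two segments of $\beta'$, the upper boundary of $\Omega$ consists only of the outer sides of $Y_m$ and the boundaries of slits. So those arcs of the sets $\psi_w(\beta_{m-|w|})$ that lie in $M^+$ come between these two segments, in the order of the boundary. Their images under $R$ therefore lie in $J\setminus R(\beta')$, apart from endpoints. By \eqref{eq:share} and \eqref{eq:reflect}, we can now fix $\delta$, independently of $m$ and $\Psi$, so that
\begin{equation}\label{eq:short}
\sum_{|w|<m}\int_A|(\Psi R\psi_w)'|\le(1+C_0\delta/\eta)(1-3q)\,\ell(\Psi(J))\le(1-2q)\,\ell(\Psi(J)).
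\end{equation}

\emph{Step 3: words with $|w|\ge m$.} Write $w=vw'$ with $|v|=m-1$. The map $\Psi R\psi_v$ is univalent in one of the domains $Z_1\cap M^\pm$, whose union contains the compact set $B$. Use Koebe's theorem there, together with the convergence of $\sum_{w'}\ell(\psi_{w'}(A))$. This gives $C_2$, independent of $m$ and $\Psi$, such that
\[
\sum_{|w|\ge m}\int_A|(\Psi R\psi_w)'|\le C_2\sum_{|v|=m-1}\int_A|(\Psi R\psi_v)'|.
\]
Put $\Lambda_n=\bigcup_{|v|=n}\psi_v(L)$, and let $\omega_m$ be harmonic measure at $0$ in $Z_m\setminus\Delta$. By \eqref{eq:reflect} and \eqref{eq:share}, the last expression is at most
\[
C_3\,\omega_m(\Lambda_{m-1})\,\ell(\Psi(J)),
\]
where $C_3$ is independent of $m$ and $\Psi$.

Let $p_m:\D\to Z_m\setminus\Delta$ be a Riemann map fixing $0$. Along a subsequence, $p_m$ converges locally uniformly to a univalent map. Let $\omega_\infty$ be harmonic measure at $0$ in its image. The functions $1/(p_m-2i)$ have uniformly bounded Dirichlet integrals, so along this subsequence they converge in $H^2$. Hence $\omega_m\to\omega_\infty$ weakly. The compact sets $\Lambda_n$ decrease to $\Lambda$, so
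\[
\limsup\omega_m(\Lambda_{m-1})\le\inf_n\omega_\infty(\Lambda_n)=\omega_\infty(\Lambda)=0,
\]
by Lemma~\ref{lem:basic}(b) and Theorem~\ref{thm:Mak}. Thus, for a suitable large $m$, the words with $|w|\ge m$ contribute at most $q\,\ell(\Psi(J))$. Together with \eqref{eq:short}, this proves the lemma with $\theta=1-q$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}, part (a)}

Fix $\delta$, $m$ and $\Omega$ as in Lemma~\ref{lem:straight}. By Lemma~\ref{lem:basic}(c), we may assume that $X(m,\rho)\cap\ov D(0,r)\subset O$. Put
\[
W_1=W[\Omega],\qquad V=W_1\cup\{z\in Y(0.9\,\delta):\dist(z,\Delta)>\delta/10\}.
\]
By Lemma~\ref{lem:nest}, $B\subset V\ll\Omega$. Moving $\partial\Omega$ slightly inwards, we choose a polygonal channel domain $N^*$ with
\[
V\ll N^*\ll\Omega .
\]
We also fix numbers $2h<b^*<b_1<b$ and put $M_1=\Omega\cap\{|y|>1-b_1\}$. Then $B\subset M^*\ll M_1\subset M$.

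Let $z\in Z_m\setminus X(m,\rho)$. If $z\notin M$, then $z\in\operatorname{int}S_0$. Otherwise $\dist(z,\Gamma)>\rho$, so $z\notin Y_m$. Hence $z\in W$ and $f(z)\in Z_{m-1}\setminus X(m-1,\rho)$. Since $X(0,\rho)=M$, the orbit reaches $\operatorname{int}S_0$ in at most $m$ steps. As $\ov{N^*}\subset Z_m$, this proves part (a).

\section{Closing the gates}\label{sec:close}

In this section we prove part (b) of Proposition~\ref{prop:step}. The construction depends on a large integer $\nu$ and on a width $\tau$, which is chosen last. Estimates stated for $\nu\to\infty$ hold uniformly for all $\tau$ that are small enough in terms of $\nu$.

The boundary of $W_1$ consists of $\Gamma$ and the lifts of $\partial\Omega$. It differs from the boundary of a channel domain in one respect. At each corner the lift of a slit divides $W_1$ into two sectors: an \emph{inner sector}, next to the gate, and an \emph{outer sector}. Let $p:\D\to W_1$ be a Riemann map. It extends continuously to $\ov\D$, with values in the sphere.

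\subsection{New boundary values}

Put $g=R\circ f\circ p$, and let $\xi_0$ be the boundary values of $\im g$. Let $\gamma$ be the closed subset of $\partial\D$ that corresponds to the gates and main ends of $W_1$. Let $\gamma^*\subset\gamma$ correspond to the new gates $\Gamma^*$ and the main ends. By (S3) and \eqref{eq:R},
\[
|\xi_0|\le2/3\ \text{ on }\gamma,\qquad|\xi_0|\le1/4+h\ \text{ on }\gamma^*.
\]
The rest of the circle consists of finitely many \emph{old arcs}, one for each branch $\psi_j$. On each of them $\xi_0$ is constant, equal to $1$ or $-1$, and $g$ maps the arc onto the line $\R+i$ or $\R-i$.

We change $\xi_0$ to a function $\xi$ as follows.
\begin{itemize}
\item Divide each component of $\gamma\setminus\gamma^*$ into $\nu$ equal cells. Divide each cell into two \emph{new arcs}, with $\xi=1$ on one and $\xi=-1$ on the other, so that $\xi$ and $\xi_0$ have the same mean on the cell. Each new arc occupies at least one sixth of its cell. Order the new arcs so that the signs alternate, also at the junctions with old arcs.
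\item On $\gamma^*$, put $\xi=0$ within distance $1/\nu$ of the six points that correspond to the new corners and the main ends.
\item Elsewhere put $\xi=\xi_0$.
\end{itemize}
Let $G$ be holomorphic in $\D$, with $\im G$ the Poisson integral of $\xi$ and $\re G(0)=\re g(0)$. Define
\[
F_1=\phi\circ G\circ p^{-1}:W_1\to\Omega .
\]
The function $\xi-\xi_0$ is supported on $\gamma$ and tends weakly to zero. Therefore
\begin{equation}\label{eq:Gg}
G-g\to0\ \text{ as }\nu\to\infty,\ \text{ uniformly on compact subsets of }\ov\D\setminus\gamma .
\end{equation}
In particular, $F_1\to f$ uniformly on the intersection of $W_1$ with any compact subset of $\C\setminus\Gamma$.

The images under $p$ of the new arcs are segments $I_i$ that tile $A$. Their lengths $|I_i|$ tend uniformly to zero.

\begin{lem}\label{lem:cover}
For large $\nu$, the map $F_1:F_1^{-1}(M_1)\to M_1$ is a finite unbranched covering, with inverse branches of two kinds.
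\begin{itemize}
\item[(a)] There is one \emph{old branch} for each $\psi_j$, and it tends to $\psi_j$ locally uniformly as $\nu\to\infty$.
\item[(b)] There is one \emph{new branch} $\chi_i=\Psi_i\circ R$ for each $I_i$. Here $\Psi_i$ is univalent in one of the strips $|\im u\mp1|<\kappa$ and maps the central line onto $I_i$.
\end{itemize}
\end{lem}

\begin{proof}
Let $s_0\le1/10$ be less than one tenth of the length of every old arc and of every component of $\gamma^*$ and of $\gamma\setminus\gamma^*$. We check that $k=1-\xi$ satisfies the hypothesis of Lemma~\ref{lem:Poisson} for all $s\le s_0$. The same argument applies to $1+\xi$.

We have $k\ge1/3$ almost everywhere on its support. So it suffices to show that the support has measure at least $s/24$ within distance $s$ of each of its points. This is clear for points of old arcs and of $\gamma^*$. Consider a point of a new arc, in a cell of length $d$. If $s\le4d$, then that new arc contributes at least $\min(s,d/6)\ge s/24$. If $s>4d$, then at least $s/(2d)$ whole cells lie within distance $s$, and they contribute at least $s/12$.

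If $F_1(p(\zeta))\in M_1$, then $|\im G(\zeta)|>1-\kappa$ by \eqref{eq:R}. So Lemma~\ref{lem:Poisson} shows that $\zeta$ is not a critical point if $|\zeta|\ge1-s_0$. For $|\zeta|\le1-s_0$ the same holds for large $\nu$, by \eqref{eq:Gg}, (S2) and the inequality $b_1<b$.

At each endpoint of an old or new arc, $\xi$ jumps between two constants, so $\re G\to\pm\infty$ there. Since also $|\xi|\le2/3$ on $\gamma^*$, the map $F_1$ is proper over $M_1$. Moreover, $G$ extends analytically across each old or new arc and maps it homeomorphically onto a boundary line of $S$. Counting the preimages of points near $\partial S$, we see that there is exactly one branch for each arc. Hurwitz's theorem supplies the branches in (a).

Now take a new arc, say with $\xi=1$, and the component of $\{\im G>1-\kappa\}$ adjacent to it. By Lemma~\ref{lem:Poisson} and connectedness, if $(1-s)e^{i\theta}$ lies in this component, then the arc $|\alpha-\theta|<3s$ lies in the new arc. So the component is small and contains no critical point. The map $G$ takes it properly, and hence conformally, onto the strip $1-\kappa<\im u<1$. The corresponding map $\Psi_i=p\circ G^{-1}$ has values in $S$ and takes $\R+i$ onto $I_i\subset\partial S$. It extends univalently by reflection. These branches, together with the old ones, account for all the arcs.
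\end{proof}

We also need bounds on $\im F_1$. We have $|\im G|\le1/3$ in neighbourhoods of the two main ends that do not depend on $\nu$. The rest of $S_0$ is compact in $W_1$. Hence
\begin{equation}\label{eq:core}
\limsup_{\nu\to\infty}\ \sup_{S_0}|\im F_1|<1/2 .
\end{equation}
By \eqref{eq:R}, the upper limit of $|\im F_1|$ is at most $1/4+2h$ at points of $\Gamma^*$ other than corners, and is at most $h$ at infinity in $S$.

At a new corner $a$ the function $\xi$ jumps between $0$ and $\pm1$, and the main ends of $\Omega$ are exact half-strips. So, by reflection, $F_1(z)-\alpha\log(z-a)$ has a finite limit as $z\to a$ in $S$, for some real $\alpha\ne0$.

\subsection{Sending the singularities to infinity}

The function $F_1$ has logarithmic singularities on $A$. We move each of them to the end of a thin tube. At the same time we replace the old side ends by thin tubes.

First we mark the region where $f$ is to be kept. For $T>0$ put
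\[
E=[-T,T]^2\setminus Y(\delta),\qquad E^+=[-T-1,T+1]^2\setminus Y(0.9\,\delta).
\]
Fix $T$ so large that $K\subset E$ and that the part of $\partial W_1$ in $\{|x|\ge T\}$ consists only of tails. Also fix $\lambda>0$ so small that the closed $3\lambda$-neighbourhood of $B$, in the hyperbolic metric of $M$, lies in $M^*$. Write $B_s$ for the closed $s$-neighbourhood of $B$ in this metric.

Call a point of $\partial\D\setminus\gamma^*$ \emph{singular} if $F_1\circ p$ is infinite there. Such a point is either an endpoint of an old or new arc, or is mapped by $G$ to a point of $\partial S$ that corresponds to a side end of $\Omega$. There are finitely many singular points. Near each of them, $F_1\circ p$ is a conformal map onto a far part of an end of $\Omega$.

Call a prime end $e$ of $W_1$ \emph{special} if it is
\begin{itemize}
\item[(i)] a side end of $W_1$, or the tip of an outer sector; or
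\item[(ii)] a singular point in $\gamma$, which includes the tips of the inner sectors.
\end{itemize}
By \eqref{eq:Gg}, the special prime ends $e$ correspond bijectively to the singular points $e'$. In case (i) we have $e'\to e$ as $\nu\to\infty$, and in case (ii) we have $e'=e$.

Choose disjoint small crosscut neighbourhoods $P_e$ of the special prime ends, with $e'$ a prime end of $P_e$. We require that they avoid $S_0$, $E^+$, $F_1^{-1}(B_{3\lambda})$ and a neighbourhood of $\Gamma^*$. In each $P_e$ fix a \emph{collar}, that is, a closed quadrilateral that crosses $P_e$, separates $e$ and $e'$ from the rest of $W_1$, and meets $\partial W_1$ in two analytic arcs. We can do this so that $F_1$ extends analytically across these arcs. In case (i) we make all these choices independently of $\nu$. Then $F_1'$ is bounded on the collar, uniformly in $\nu$.

Now cut off a much smaller neighbourhood of $e$ along an analytic crosscut. From a point of this crosscut draw a smooth arc to infinity that is eventually horizontal. The arc is to avoid the rest of the closure of the cut domain, and is chosen as follows.
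\begin{itemize}
\item If $e$ is a side end, the arc runs inside the part that was cut off.
\item Otherwise it passes into the band $1<|y|<1+0.9\,\delta$ and runs along the gate, staying in $V\cap Y(0.9\,\delta)$. It ends on the outer side of the slit, at a height with $1+\delta/2<|y|<1+2\delta/3$.
\end{itemize}
Taking the starting points in their order along each gate, we can make these arcs pairwise disjoint, with distinct asymptotes. Thicken them to disjoint \emph{tubes} of width $\tau$. Let $W_2\subset V$ be the cut domain with the tubes attached, and let $P_e'\subset W_2$ be the domain that replaces $P_e$.

Let $\sigma_e:P_e'\to P_e$ be the conformal map that fixes a chosen point of the collar and takes the end of the tube to $e'$. Let the part cut off shrink to $e$ and, in case (i), let $\nu\to\infty$. By the kernel theorem and reflection, $\sigma_e$ then tends to the identity in $C^1$ on the closed collar, uniformly for small $\tau$.

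Across the collar we interpolate between $\sigma_e$ and the identity, using a fixed cut-off function in the coordinate $\log p^{-1}$, in which the boundary is straight. This gives a sense-preserving diffeomorphism $\sigma:W_2\to W_1$. It is the identity outside the sets $P_e'$ and is conformal outside the collars. Put
\[
F_2=F_1\circ\sigma .
\]
For each $\nu$ we fix the parts cut off to be so small that
\begin{equation}\label{eq:dbar}
\sup_{W_2}|\ov\partial F_2|\to0\quad\text{as }\nu\to\infty .
\end{equation}
The support of $\ov\partial F_2$ lies in a bounded set that does not depend on $\nu$. The function $F_2$ is finite and continuous on $\ov{W_2}\setminus\Gamma^*$, and it maps $\partial W_2\setminus\Gamma^*$ into $\partial\Omega$. It maps a far part of each tube conformally onto a far part of an end of $\Omega$.

\subsection{The new stage}

Let $\vartheta:\C\to[0,1]$ be a smooth function that is $0$ near $E$ and $1$ outside $E^+$. On the set
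\[
Q=E\cup(\ov{W_2}\setminus\Gamma^*)
\]
define $F_3=(1-\vartheta)f+\vartheta F_2$. On $W_2\cap E^+$ we have $F_2=F_1$, which tends uniformly to $f$. By \eqref{eq:dbar}, it follows that $\ov\partial F_3$ tends uniformly to zero in the interior of $Q$, with support in a fixed bounded set. Let $v$ be its Cauchy transform. Then $v$ is continuous, vanishes at infinity, and tends uniformly to zero as $\nu\to\infty$. The function $F_3-v$ is continuous on $Q$ and holomorphic in its interior.

We check the hypotheses of Theorem~\ref{thm:Ara} in the domain $\C\setminus\Gamma^*$. The complement of $E$ is connected, and each boundary curve of $W_2$ meets $E$ in at most one arc. So every component of $\C\setminus(E\cup\ov{W_2})$ borders a tail of $\partial W_2$ and is unbounded. Local connectedness at the ideal point holds because $Q$ agrees with $\ov S\setminus\Gamma^*$ near $\Gamma^*$, and consists of finitely many half-strips near infinity.

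Let $k(z)=e^{-z^2}\prod_a(z-a)$, where the product is over the new corners. This function is bounded on $Q$, has no zeros in $\C\setminus\Gamma^*$, and tends to zero at the new corners and at infinity in $Q$. Approximate $(F_3-v)/k$ on $Q$ and multiply by $k$. We obtain a function $f^*$, holomorphic in $\C\setminus\Gamma^*$, such that
\begin{equation}\label{eq:approx}
\sup_E|f^*-f|+\sup_{W_2}|f^*-F_2|\to0\quad\text{as }\nu\to\infty .
\end{equation}
Moreover, $f^*-F_2$ tends to zero at infinity in $W_2$ and has a finite limit at each new corner.

Let $W^*$ be the component of $W_2\cap(f^*)^{-1}(N^*)$ that contains $S_0$. It exists for large $\nu$, by \eqref{eq:core}, and $W^*\subset V\ll N^*$.

\begin{lem}\label{lem:newstage}
For large $\nu$, the set $W^*$ is a channel domain and $(f^*,W^*,N^*,b^*,c^*)$ satisfies \textup{(S1)--(S5)}.
\end{lem}

\begin{proof}
Condition (S3) follows from \eqref{eq:core}, the bounds stated after it, and \eqref{eq:approx}. These bounds also show that $W^*$ contains the far parts of $S$ and borders the new gates. Since $N^*\ll\Omega$, the function $f^*$ maps $\partial W_2\setminus\Gamma^*$ outside $\ov{N^*}$. Hence $f^*(\partial W^*\setminus\Gamma^*)\subset\partial N^*$.

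Let $\psi$ be a branch in Lemma~\ref{lem:cover}. The map $H=f^*\circ\sigma^{-1}\circ\psi$ is uniformly close to the identity, and all its local degrees are positive. Since $M^*\ll M_1$, it takes every value in a neighbourhood of the closure of the corresponding component of $M^*$ exactly once, with local degree one. So
\begin{equation}\label{eq:branch}
\psi^*=\sigma^{-1}\circ\psi\circ H^{-1}
\end{equation}
is a holomorphic inverse branch of $f^*$ on that neighbourhood. By \eqref{eq:approx}, every point of $W_2$ that $f^*$ maps into $\ov{M^*}$ lies in the image of one of these branches. This gives (S2). It also shows that $\partial W^*$ consists of $\Gamma^*$ and images of boundary curves of $N^*$ under these branches.

In each tube $F_2$ is asymptotically affine, and the far part of $W^*$ stays at a positive distance from the sides. Since $f^*-F_2\to0$ there, Cauchy's estimate gives (S4). It also shows that the boundary tails in the tube are as required for a channel domain.

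At a new corner, $f^*$ has the same logarithmic term as $F_1$. On the side of the corner opposite the gate, its boundary values lie at a positive distance from $N^*$. So the angle of $W^*$ lies in $(0,\pi)$, which gives (S5). Finally, all the tubes end outside the main ends of $\Omega$, and this gives (S1).
\end{proof}

\subsection{Summability}

\begin{lem}\label{lem:sum}
For large $\nu$, the branches \eqref{eq:branch} satisfy \textup{(S6)}, with bounds that are uniform for small $\tau$.
\end{lem}

\begin{proof}
Write $\psi_j^*$ and $\chi_i^*$ for the branches that come from the old and new branches of $F_1$. In this proof, $w$ denotes a word in the old branches only.

The map $\sigma$ is the identity on $F_1^{-1}(B_{3\lambda})$. So on $B_{2\lambda}$ each branch \eqref{eq:branch} is the corresponding branch of $F_1$, precomposed with a holomorphic map. By \eqref{eq:approx}, these holomorphic maps tend to the identity uniformly over all branches.

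By Lemma~\ref{lem:basic}(a), each $\psi_j$ maps $B_\lambda$ into its interior. Since $\psi_j^*\to\psi_j$, the same is true of $\psi_j^*$ for large $\nu$. For some $n$ we have $\sum_{|w|=n}\sup_{B_\lambda}|\psi_w'|<1/2$, and this inequality also persists. Hence the series
\begin{equation}\label{eq:oldsum}
\sum_w\sup_{B_\lambda}|(\psi_w^*)'|
\end{equation}
converges uniformly with respect to large $\nu$.

By Lemma~\ref{lem:cover}(b) and Koebe's theorem, the functions $\chi_i'/|I_i|$ are locally bounded in $M_1$, uniformly in $i$ and $\nu$. So they are equicontinuous on $B_{2\lambda}$. Therefore $((\chi_i^*)'-\chi_i')/|I_i|\to0$ on $B_\lambda$, uniformly in $i$. Also, there is a constant $C$ such that $\chi_i^*(B_\lambda)$ lies in
\[
D_i=\{z:\dist(z,I_i)\le C|I_i|\},
\]
and $D_i\subset B_\lambda$ for large $\nu$. Define a finite matrix $\mathcal T=(t_{ik})$ by
\[
t_{ik}=\sum_w\sup_{D_k}|(\chi_i^*\circ\psi_w^*)'| .
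\]
For each $w$, multiplying by $|I_k|$ and summing over $k$ gives a Riemann sum for an integral over $A$. Using the equicontinuity above and the uniform convergence of \eqref{eq:oldsum}, we obtain
\[
\frac1{|I_i|}\sum_kt_{ik}|I_k|=\frac1{|I_i|}\sum_w\int_A|(\Psi_i\circ R\circ\psi_w)'|+o(1)\le\theta+o(1)\quad\text{as }\nu\to\infty,
\]
uniformly in $i$. The inequality here is \eqref{eq:straight}. So, for large $\nu$, the matrix $\mathcal T$ multiplies each entry of the positive vector $(|I_k|)$ by at most $(1+\theta)/2$. Hence $\sum_n\mathcal T^n$ converges.

A composition of branches that involves $n\ge1$ new branches has the form
\[
\psi^*_{w_0}\circ(\chi^*_{i_1}\circ\psi^*_{w_1})\circ\dots\circ(\chi^*_{i_n}\circ\psi^*_{w_n}).
\]
Sum the suprema of the derivatives on $B_\lambda$ over $w_0,\dots,w_n$. By \eqref{eq:oldsum}, the result is at most a constant times $t_{i_1i_2}\cdots t_{i_{n-1}i_n}$. So the series in (S6) converges for $L=B_\lambda$. This set meets both components of $M^*$, and Koebe's theorem extends the result to all compact subsets of $M^*$.
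\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}, part (b)}

Fix $\nu$ so large that Lemmas~\ref{lem:newstage} and~\ref{lem:sum} apply and $|f^*-f|<\epsilon$ on $E\supset K$. For every small $\tau$ we then have a stage, whose set $X^*$ we denote by $X_\tau$. It remains to choose $\tau$ so that $X_\tau\cap\ov D(0,r+1)$ has content less than $\epsilon$.

Choose a sequence $\tau_n\to0$ along which all the branches \eqref{eq:branch} converge locally uniformly in $M^*$. Denote the limits by $\psi_j^0$. Like the branches, they map into a set at positive distance from $\partial M^*$, contract the hyperbolic metric uniformly, and satisfy (S6). So their limit set $\Lambda^0$ has zero length. Let $\mathcal L$ be the union of $\Gamma^*$ and the arcs along which the tubes run. Then
\[
X^0=\Lambda^0\cup\bigcup_w\psi^0_w(\mathcal L)
\]
has $\sigma$-finite length, where $w$ now ranges over all words. So $X^0$ lies in an open set $O^0$ with $\HH^\Phi_\infty(O^0)<\epsilon$.

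Let $X'$ be the set of subsequential limits of points $z_n\in X_{\tau_n}$. We claim that $X'\subset X^0$. In a far part of $S$ that does not depend on $\tau$ we have $|\im f^*|<1/2$. Apart from this part and the tubes, $W_2$ is bounded. So $X'\setminus\mathcal L$ lies in a compact subset of $M^*$.

Suppose that $z_n\to z\notin\mathcal L$. Draw a small crosscut around the mouth of each tube, separating the tube from a neighbourhood of $z$. As $\tau\to0$, the map $\sigma_e$ converges on this crosscut, up to its endpoints, to a conformal map of the cut part of $P_e$ that sends the mouth to $e'$. Hence the points $\sigma(z_n)$ stay away from the singular points, and also from the new gates and the main ends. So the points $t_n=f^*(z_n)\in X_{\tau_n}$ are bounded. Passing to a subsequence, we obtain $z=\psi_j^0(t)$ for some $j$ and some $t\in X'$.

We can repeat this argument with $t$ in place of $z$. If the process reaches $\mathcal L$, then $z\in\psi_w^0(\mathcal L)$ for some $w$. If it continues for ever, then $z\in\Lambda^0$. This proves the claim.

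By compactness, $X_{\tau_n}\cap\ov D(0,r+1)\subset O^0$ for large $n$. This completes the proof of Proposition~\ref{prop:step}, and hence of Theorems~A and~B. \qed

\section{Open questions}\label{sec:questions}

In the non-analytic case of Theorem~\ref{thm:Z}, harmonic measure on $\partial U$ is singular with respect to length \cite{Zdunik}. Our new branches convert harmonic measure into length, which suggests that this property also fails for entire functions. We have not proved this.

\begin{qn}
Is there a transcendental entire function with an attracting basin whose harmonic measure is absolutely continuous with respect to $\HH^1$?
\end{qn}

Our use of Arakelian's theorem gives no control over the singular values that arise outside the basin. So we do not know how much of hypothesis (b) in Theorem~\ref{thm:BKMPZ} is needed.

\begin{qn}
Can the function in Theorem~A have a bounded set of singular values?
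\end{qn}

Finally, our stages are uniformly expanding on the part of the boundary already decided, which excludes a parabolic point there.

\begin{qn}
Can a parabolic basin of a transcendental entire function have a boundary of Hausdorff dimension one?
\end{qn}

\begin{thebibliography}{99}

\bibitem{BKMPZ} K. Bara\'nski, B. Karpi\'nska, D. Mart\'i-Pete, L. Pardo-Sim\'on and A. Zdunik, On the dimension of the boundaries of attracting basins of entire maps, arXiv:2504.11142.

\bibitem{BKZ} K. Bara\'nski, B. Karpi\'nska and A. Zdunik, Dimension properties of the boundaries of exponential basins, \emph{Bull. Lond. Math. Soc.} 42 (2010), 210--220.

\bibitem{BCMN} A. F. Beardon, T. K. Carne, D. Minda and T. W. Ng, Random iteration of analytic maps, \emph{Ergodic Theory Dynam. Systems} 24 (2004), 659--675.

\bibitem{BEFRS} A. M. Benini, V. Evdoridou, N. Fagella, P. J. Rippon and G. M. Stallard, Boundary dynamics for holomorphic sequences, non-autonomous dynamical systems and wandering domains, \emph{Adv. Math.} 446 (2024); arXiv:2203.06235.

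\bibitem{BD} W. Bergweiler and J. Ding, On the boundary of an immediate attracting basin of a hyperbolic entire function, arXiv:2407.19963.

\bibitem{Bishop} C. J. Bishop, A transcendental Julia set of dimension 1, \emph{Invent. Math.} 212 (2018), 407--460.

\bibitem{BT} L. Boc Thaler, On the geometry of simply connected wandering domains, \emph{Bull. Lond. Math. Soc.} 53 (2021), 1663--1673.

\bibitem{Bowen} R. Bowen, Hausdorff dimension of quasi-circles, \emph{Publ. Math. IH\'ES} 50 (1979), 11--25.

\bibitem{EL} A. E. Eremenko and M. Yu. Lyubich, Examples of entire functions with pathological dynamics, \emph{J. London Math. Soc.} (2) 36 (1987), 458--468.

\bibitem{EMR} V. Evdoridou, D. Mart\'i-Pete and L. Rempe, Wandering dynamics of transcendental functions, arXiv:2602.09952.

\bibitem{Gaier} D. Gaier, \emph{Lectures on Complex Approximation}, Birkh\"auser, 1987.

\bibitem{HL} W. K. Hayman and E. F. Lingham, \emph{Research Problems in Function Theory}, Springer, 2019.

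\bibitem{Makarov} N. G. Makarov, On the distortion of boundary sets under conformal mappings, \emph{Proc. London Math. Soc.} (3) 51 (1985), 369--384.

\bibitem{Pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{Prz} F. Przytycki, On the hyperbolic Hausdorff dimension of the boundary of a basin of attraction for a holomorphic map and of quasirepellers, \emph{Bull. Pol. Acad. Sci. Math.} 54 (2006), 41--52.

\bibitem{Stallard} G. M. Stallard, The Hausdorff dimension of Julia sets of entire functions, \emph{Ergodic Theory Dynam. Systems} 11 (1991), 769--777.

\bibitem{Zdunik} A. Zdunik, Harmonic measure versus Hausdorff measures on repellers for holomorphic maps, \emph{Trans. Amer. Math. Soc.} 326 (1991), 633--652.

\end{thebibliography}

\end{document}
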